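\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lj}{\mathbb{L}_{j,\epsilon}}
\newcommand{\Hj}{\mathbb{H}_{j,\epsilon}}
\newcommand{\Oj}{\Omega_\epsilon^j}
\newcommand{\Oo}{\Omega_\epsilon^1}
\newcommand{\Oh}{\widehat\Omega_\epsilon}
\newcommand{\Ge}{\Gamma_\epsilon}
\newcommand{\Le}{\Lambda_\epsilon}
\newcommand{\hD}{\widehat D}
\newcommand{\hA}{\widehat A}
\newcommand{\ha}{\widehat a}
\newcommand{\sD}{\mathsf D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
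\newtheorem{remark}{Remark}

\title{Optimal error estimates for the homogenization of a two-phase problem with nonlinear Wentzell interface conditions in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semilinear reaction-diffusion system in an $\e$-periodic medium made of a connected matrix and isolated inclusions, coupled through nonlinear Wentzell conditions. Gahn proved convergence to a macroscopic model without a rate. We show that the $L^2$-error, in the bulk and on the interface, is of order $\e t^{-1/2}$ for square integrable initial data, and of order $\e$ uniformly in time for well-prepared data. These orders are optimal. The domain is only Lipschitz, the coefficients are only bounded and measurable, and surface storage and surface diffusion may vanish. We also identify the limit for every bounded sequence of initial data. As a by-product, we remove the logarithm from the known $L^2$-rate for the classical scalar symmetric Neumann problem in Lipschitz domains.
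\end{abstract}

\section{Introduction}

In this paper we determine the order of the homogenization error for a reaction-diffusion system in a medium with two components. The component $\Oo$ is connected, and $\Omega^2_\e$ is a periodic array of inclusions of size $\e$. On the interface $\Ge$, the normal flux from each side enters a reaction-diffusion equation for the corresponding trace, and the surface reactions depend on both traces. Such Wentzell conditions model metabolic channeling at the membranes of cell organelles.

The macroscopic model, a parabolic equation coupled to an ordinary differential equation, was derived by Gahn \cite{Gahn}; see \cite{GNK} for an earlier model without surface diffusion. The proof in \cite{Gahn} uses compactness and gives no rate. It assumes strong two-scale convergence of the initial data in the inclusions, and gives strong convergence of the solution there in $L^p$ for $p<2$. Interface conditions without time derivative or without surface diffusion are left open.

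We prove that in all of these cases
\begin{equation}\label{intro}
\sum_{j=1,2}\|u_\e^j(t)-u_0^j(t)\|_{L^2(\Oj)}\le C\,(\e+d_\e)\,t^{-1/2},\qquad 0<t\le T,
\end{equation}
together with the corresponding estimate on $\Ge$ and a corrector estimate of order $\e^{1/2}$ for the gradients (Theorem \ref{thm:main}). The quantity $d_\e$ measures the mismatch of the initial data. It is zero if the macroscopic model starts from the cell averages of the microscopic data, so no convergence or regularity of these data is needed. Neither $\e$ nor $t^{-1/2}$ can be improved (Proposition \ref{prop:sharp}). Without strong convergence of the initial data, the limit is a model with one additional variable, and we give a necessary and sufficient condition for it to reduce to the model of \cite{Gahn} (Theorem \ref{thm:young}).

Error estimates are known for several related problems. Amar and Gianni \cite{AG} treat linear heat conduction with a Laplace--Beltrami interface condition, and Khoa and Muntean \cite{KM} treat semilinear elliptic systems in perforated domains. Douanla \cite{Dou} obtains the order $\e$ for a bulk-surface eigenvalue problem with H\"older coefficients in $C^{1,1}$ or convex domains. For linear equations without interfaces in $C^{1,1}$ domains, the order $\e$ is due to Griso \cite{Gri} and Suslina \cite{Sus}, and the parabolic order $\e t^{-1/2}$ to Meshkova and Suslina \cite{MS}.

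The main difficulty here is that $\Omega$ is only Lipschitz, so that the macroscopic solution need not belong to $H^2(\Omega)$. In this situation the known bounds are not of first order even for the linear elliptic problem without inclusions. Kenig, Lin and Shen \cite{KLS} proved the rate $\e|\ln\e|^{1/2+\sigma}$, $\sigma>0$, for symmetric H\"older coefficients, and Xu \cite{Xu} the rate $\e|\ln\e|$ for symmetric bounded measurable coefficients. The first-order estimates in \cite{Shen,Xu,Sen} need $H^2$-regularity. The optimal rate is recorded as an open problem in \cite{Zhu}, and we know of no later solution. These works cover systems and more general boundary conditions. For scalar equations with homogeneous Neumann conditions we remove the logarithm (Corollary \ref{cor:classical}).

Our method is to expand the energy of the first-order approximation one step further than usual. The term responsible for the logarithm is a combination, with constant coefficients, of the products $\partial_iv\,\partial_k\partial_lv$. Each of these is a divergence, and therefore contributes only in a boundary layer. In the whole space, the corresponding cancellation for real symmetric scalar operators is known, see \cite{BS}. We combine it with several established ideas: smoothing at scale $\e$ and the use of periodic measures \cite{ZP}, duality \cite{Gri,Sus}, boundary layer estimates by nontangential maximal functions \cite{KLS,Shen}, and the passage from resolvents to semigroups \cite{MS}. Young measures are a familiar tool for non-diffusing components, see e.g.\ \cite{PS}.

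The paper is organized as follows. Section \ref{sec:model} contains the microscopic model, and Section \ref{sec:exist} its solvability and \textit{a priori} estimates. In Section \ref{sec:linear} we prove error estimates for the linear problems in the connected and in the disconnected domain. The macroscopic model and the main results are in Section \ref{sec:macro}, followed by a discussion in Section \ref{sec:disc}. Appendix \ref{sec:app} states the results we take from the literature.

\section{The microscopic model}\label{sec:model}

\subsection{The microscopic geometry}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and $0<\e\le1$. Let $Y=(0,1)^n$, and let $Y_2$ be a Lipschitz domain with $\overline{Y_2}\subset Y$ such that $Y_1=Y\setminus\overline{Y_2}$ is connected. Put $\Gamma=\partial Y_2$, $K_\e=\{k\in\Z^n:\e(k+Y)\subset\Omega\}$, and
\[
\Omega_\e^2=\bigcup_{k\in K_\e}\e(k+Y_2),\qquad \Oo=\Omega\setminus\overline{\Omega^2_\e},\qquad \Ge=\partial\Omega_\e^2 .
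\]
We call $\e(k+Y)$, $k\in K_\e$, the full cells. Their union is $\Oh$, and $\Le=\Omega\setminus\Oh$; we ignore the cell faces, which are null sets. We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Sigma_r=\{x\in\Omega:\delta(x)<r\}$. Then $\Le\subset\Sigma_{2\sqrt n\e}$ and $|\Le|\le C\e$.

\subsection{The microscopic model}

Let $\alpha_j,\kappa_j\in[0,1]$. For $j=1,2$ we consider
\begin{equation}\label{micro}
\begin{aligned}
\partial_tu^j_\e-\nabla\cdot(D^j_\e\nabla u_\e^j)&=f^j_\e(u^j_\e)&&\text{in }(0,T)\times\Oj,\\
\e\big(\alpha_j\partial_tu_\e^j-\kappa_j\nabla_{\Ge}\!\cdot(D^j_{\Ge}\nabla_{\Ge}u_\e^j)-h_\e^j(u^1_\e,u^2_\e)\big)&=-D^j_\e\nabla u^j_\e\cdot\nu&&\text{on }(0,T)\times\Ge,\\
D^1_\e\nabla u^1_\e\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,\\
u^j_\e(0)&=g^j_\e&&\text{in }\Oj\text{ and on }\Ge .
\end{aligned}
\end{equation}
Here $\nu$ is the outer normal of $\Oj$, and the initial condition on $\Ge$ is dropped if $\alpha_j=0$. The coefficients and reaction rates are $Y$-periodic functions evaluated at $y=x/\e$. The model of \cite{Gahn} is the case $\alpha_j=\kappa_j=1$.

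\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item $D^j\in L^\infty(Y)^{n\times n}$ is symmetric and uniformly positive definite.
\item $D^j_\Gamma\in L^\infty(\Gamma)^{n\times n}$ is symmetric, leaves the tangent spaces invariant, and is uniformly positive definite on them.
\item $f^j(t,y,z)$, $y\in Y$, and $h^j(t,y,z_1,z_2)$, $y\in\Gamma$, are measurable and uniformly Lipschitz in $z$ and $(z_1,z_2)$. The functions $f^j(\cdot,\cdot,0)$ and $h^j(\cdot,\cdot,0,0)$ are bounded.
\item $g^j_\e\in L^2(\Oj)\times L^2(\Ge)$. The two components need not be related.
\end{enumerate}
We define $D^1$ and $f^1$ on all of $Y$ because $\Le$ contains no inclusions. Constants $C,c>0$ depend only on $n,\Omega,Y_2,T$ and the bounds in (A1)--(A3). In particular, they do not depend on $\e,\alpha_j,\kappa_j$ or the initial data. Repeated indices $i,k,l$ are summed.

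\section{Weak solutions and \textit{a priori} estimates}\label{sec:exist}

\subsection{Function spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_1$ for the norm of $H^1(\Omega)$. Let
\[
\mu_\e^j=dx|_{\Oj}+\e\,d\sigma|_{\Ge},\qquad \Lj=L^2(\mu^j_\e).
\]
Let $M_j$ be multiplication by $1$ in $\Oj$ and by $\alpha_j$ on $\Ge$, and put $\|\phi\|_{M_j}^2=(M_j\phi,\phi)_{\Lj}$. For $\alpha_j=1$ this is the norm of $\Lj$.

Let $\sD^j=D^j$ in the bulk and $\sD^j=\kappa_jP_\Gamma D^j_\Gamma P_\Gamma$ on the interface, where $P_\Gamma$ is the tangential projection. The space $\Hj$ consists of all $\phi\in H^1(\Oj)$, with the additional requirement $\phi|_{\Ge}\in H^1(\Ge)$ if $\kappa_j>0$. We set
\[
a^j_\e(\phi,\psi)=\int\sD^j(x/\e)\nabla\phi\cdot\nabla\psi\,d\mu^j_\e,\qquad
\|\phi\|_{\Hj}^2=a^j_\e(\phi,\phi)+\|\phi\|^2_{L^2(\Oj)} .
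\]
On the interface, $\nabla$ is the tangential gradient. For smooth functions it may be replaced by the full gradient, because $\sD^j$ annihilates the normal. Sobolev functions are regarded, together with their traces, as elements of $\Lj$.

For $v\in L^2(\Omega)$, let $\Pi v$ be the mean of $v$ on each full cell, and $\Pi v=v$ on $\Le$. Define $J_jv\in\Lj$ as the restriction of $\Pi v$ to $\Oj$ and $\Ge$. The operators $J_j:L^2(\Omega)\to\Lj$ are uniformly bounded, and
\[
J_j^*F=\e^{-n}\int_{\e(k+Y)}F\,d\mu_\e^j\ \text{ on each full cell},\qquad J_1^*F=F,\quad J_2^*F=0\ \text{ on }\Le .
\]
The trace and Poincar\'e inequalities on the reference cell give, by scaling,
\begin{align}
\|\phi\|^2_{\Lj}&\le C\|\phi\|_{L^2(\Oj)}\big(\|\phi\|_{L^2(\Oj)}+\e\|\nabla\phi\|_{L^2(\Oj)}\big),\label{trace}\\
\|v-J_jv\|_{\Lj}+\|v-\Pi v\|&\le C\e\|\nabla v\|,\qquad \|v\|\le C\big(\|v\|_{L^2(\Oo)}+\e\|\nabla v\|\big)\label{poinc}
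\end{align}
for $\phi\in H^1(\Oj)$ and $v\in H^1(\Omega)$. Integration along the vertical direction in local charts of $\partial\Omega$ gives
\begin{equation}\label{strip}
\|v\|^2_{L^2(\partial\Omega)}+r^{-1}\|v\|^2_{L^2(\Sigma_r)}\le C\|v\|\,\|v\|_1\qquad(r>0).
\end{equation}

\subsection{Existence, uniqueness and \textit{a priori} estimates}

Let $F_\e^j(t,u)\in\Lj$ be equal to $f^j(t,x/\e,u^j)$ in $\Oj$ and to $h^j(t,x/\e,u^1,u^2)$ on $\Ge$. This map is uniformly Lipschitz on $\LL_{1,\e}\times\LL_{2,\e}$. A weak solution of \eqref{micro} is a pair $u^j_\e\in L^2(0,T;\Hj)$ with $M_ju^j_\e\in H^1(0,T;\Hj')$, $M_ju^j_\e(0)=M_jg^j_\e$, and
\[
\langle\partial_tM_ju^j_\e,\phi\rangle+a_\e^j(u_\e^j,\phi)=(F^j_\e(t,u_\e),\phi)_{\Lj}\qquad\text{for all }\phi\in\Hj .
\]

We represent solutions by resolvents. All pairings are extended bilinearly to complex functions. Throughout, $z\in\mathbb C$ satisfies $|\arg z|\le3\pi/4$ and $\lambda:=|z|\geq1$. Put
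\[
B_z(\phi,\psi)=a^j_\e(\phi,\psi)+z(M_j\phi,\psi)_{\Lj},\qquad
\|\phi\|_z^2=a_\e^j(\phi,\bar\phi)+\lambda(M_j\phi,\bar\phi)_{\Lj}.
\]
Then $|B_z(\phi,\bar\phi)|\geq c\|\phi\|_z^2$, $\|\phi\|_{\Hj}\le\|\phi\|_z$, and by \eqref{trace}
\begin{equation}\label{Lz}
\|\phi\|_{\Lj}^2\le C\sigma\|\phi\|^2_z,\qquad\sigma:=\lambda^{-1}+\e\lambda^{-1/2}.
\end{equation}
For $F\in\Lj$, define $R^j_\e(z)F\in\Hj$ by $B_z(R_\e^j(z)F,\phi)=(F,\phi)_{\Lj}$ for all $\phi\in\Hj$. Then
\begin{equation}\label{Rbound}
\|R^j_\e(z)F\|_z\le C\sigma^{1/2}\|F\|_{\Lj},\qquad\|R^j_\e(z)F\|_{\Lj}\le C\sigma\|F\|_{\Lj}.
\end{equation}
Let $\mathcal C_t$ be the boundary of $\{|z|\le\max(1,1/t)\}\cup\{|\arg z|\geq3\pi/4\}$, oriented upwards. We define $S_\e^j(t)$ and note that, for $0\le s\le1$ and $0<t\le T$,
\begin{equation}\label{contour}
S^j_\e(t):=\frac1{2\pi \mathrm i}\int_{\mathcal C_t}e^{zt}R_\e^j(z)\,dz,\qquad\int_{\mathcal C_t}|e^{zt}|\,|z|^{-s}\,|dz|\le Ct^{s-1}.
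\end{equation}
Since $\sigma\le2\lambda^{-1/2}$, the norm of $S_\e^j(t)$ is at most $Ct^{-1/2}$ in $\Lj$, and at most $Ct^{-3/4}$ from $\Lj$ to $\Hj$.

\begin{proposition}\label{prop:exist}
Problem \eqref{micro} has a unique weak solution. For $0<t\le T$ it satisfies
\begin{gather}
u^j_\e(t)=S^j_\e(t)M_jg^j_\e+\int_0^tS^j_\e(t-s)F^j_\e(s,u_\e(s))\,ds\quad\text{in }\Hj,\label{duh}\\
\|u^j_\e(t)\|_{\Lj}+\|F_\e^j(t,u_\e(t))\|_{\Lj}\le C\big(1+\|g^1_\e\|_{M_1}+\|g^2_\e\|_{M_2}\big)t^{-1/2}.\label{apriori}
\end{gather}
Moreover, $\|S^j_\e(t)M_jg\|_{M_j}\le\|g\|_{M_j}$ for all $g\in\Lj$.
\end{proposition}

\begin{proof}
Let $H$ be $\Lj$ with the norm $\|\cdot\|_{M_j}$; for $\alpha_j=0$ this means $H=L^2(\Oj)$. The embedding $\Hj\subset H$ is dense and compact. Hence $H$ has an orthonormal basis of eigenfunctions $\psi_p$ of $a_\e^j$, with eigenvalues $\lambda_p\geq0$. By \eqref{contour},
\[
(M_jS^j_\e(t)F,\psi_p)_{\Lj}=e^{-\lambda_pt}(F,\psi_p)_{\Lj},
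\]
which gives the last assertion. For a prescribed right-hand side in $L^2(0,T;\Lj)$, the linear problem has a unique weak solution by Lions' theorem. Testing with $\psi_p$ shows that it is given by \eqref{duh}. The kernel $t^{-1/2}$ is integrable, so the right-hand side of \eqref{duh} is a contraction on $L^2(0,T;\LL_{1,\e}\times\LL_{2,\e})$ with the weight $e^{-\gamma t}$, $\gamma$ large. This gives existence and uniqueness. The Gronwall inequality \ref{app:gron} gives \eqref{apriori}, and then the integral in \eqref{duh} converges in $\Hj$ for every $t>0$.
\end{proof}

\section{Error estimates for the linear problems}\label{sec:linear}

We put $m_j=|Y_j|+\alpha_j|\Gamma|$. In Sections \ref{sec:corr} and \ref{sec:conn} we have $j=1$. There we omit this index, and write $\LL,\HH$ for $\LL_{1,\e},\HH_{1,\e}$. For $\phi\in\HH$, we denote by $\tilde\phi\in H^1(\Omega)$ the extension from \ref{app:ext}.

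\subsection{The corrector}\label{sec:corr}

Let $\mu=dy|_{Y_1}+d\sigma|_\Gamma$. The cell problem asks for a periodic $w_i\in H^1(Y_1)$ with mean zero, and with trace in $H^1(\Gamma)$ if $\kappa>0$, such that
\begin{equation}\label{cell}
\int q_i\cdot\nabla\psi\,d\mu=0,\qquad q_i:=\sD(e_i+\nabla w_i),
\end{equation}
for all periodic $\psi$ of the same regularity. By the Lax--Milgram lemma it is uniquely solvable, and $|w_i|^2$, $|q_i|^2$ and $\sD\nabla w_i\cdot\nabla w_i$ have $\mu$-integrals at most $C$. The homogenized matrix is
\[
\hD_{il}=\int q_i\cdot(e_l+\nabla w_l)\,d\mu=\int q_i\cdot e_l\,d\mu .
\]
It is symmetric and bounded. It is uniformly positive definite because $\hD\xi\cdot\xi\geq c\min_\psi\int_{Y_1}|\xi+\nabla\psi|^2\,dy\geq c|\xi|^2$. Let $\ha(v,\psi)=(\hD\nabla v,\nabla\psi)$ on $H^1(\Omega)$, and let $\hA$ be the associated self-adjoint Neumann operator in $L^2(\Omega)$. For $v\in D(\hA)$ we write
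\[
[v]^2=\|v\|_1\big(\|v\|_1+\|\hA v\|\big).
\]

Let $\ell=\sqrt n\,\e$ be the diameter of a cell, and set
\[
\cB=\{x\in\R^n:\delta(x)<10\ell\},\qquad\cI=\{x\in\Omega:\delta(x)>4\ell\}.
\]
Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, $\eta=0$ for $\delta\le6\ell$, $\eta=1$ for $\delta\geq8\ell$, and $|\nabla^p\eta|\le C\e^{-p}$ for $p\le2$. Let $\varphi_\e$ be a standard even mollifier supported in $B_\e$, and let $\mathcal E$ be the extension to $\R^n$ from \ref{app:ext}. The first-order approximation of $v\in H^1(\Omega)$ is
\begin{equation}\label{defP}
Pv=V+\e\eta\,w_i(x/\e)\,\partial_iV,\qquad V=\varphi_\e*\mathcal Ev .
\end{equation}
For continuous $G$ we put $G^\sharp(x)=\sup_{|x'-x|\le\ell}|G(x')|$. By the Cauchy--Schwarz inequality and Fubini's theorem, for measurable $U$ and $p\le2$,
\begin{equation}\label{moll}
\|(\nabla^p\varphi_\e*G)^\sharp\|_{L^2(U)}\le C\e^{-p}\|G\|_{L^2(U+B_{2\ell})}.
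\end{equation}

\begin{lemma}\label{lem:avg}
Let $\rho$ be a periodic signed measure with mass $\bar\rho$ and finite total variation $\|\rho\|$ on $[0,1)^n$. Put $\rho_\e(U)=\e^n\rho(U/\e)$. Then
\[
\int|G|\,d|\rho_\e|\le\|\rho\|\int G^\sharp\,dx,\qquad
\Big|\int G\,d\rho_\e-\bar\rho\int G\,dx\Big|\le C\e^p\|\rho\|\int(\nabla^pG)^\sharp\,dx\quad(p=1,2),
\]
for continuous $G$ and for $G\in C^2_c(\R^n)$, respectively.
\end{lemma}

\begin{proof}
The first inequality holds on each cell. For the second, write
\[
\int G\,d\rho_\e=\int_{[0,1)^n}\sum_{k\in\Z^n}\e^nG(\e(k+y))\,d\rho(y).
\]
For fixed $y$, the sum is the midpoint rule for $\int G\,dx$ on the cubes of side $\e$ centered at $\e(k+y)$. Apply Taylor's formula on each cube; the linear term has integral zero.
\end{proof}

On $\Oh$, the measure $\mu_\e$ is the rescaling of $\mu$ in the sense of this lemma. We decompose $\nabla Pv=X+Z+W$, where
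\begin{equation}\label{XZW}
\begin{gathered}
X=\eta\,\partial_iV\,(e_i+\nabla w_i)(x/\e),\qquad Z=\e\eta\,w_l(x/\e)\nabla\partial_lV,\\
W=(1-\eta)\nabla V+\e\,w_i(x/\e)\,\partial_iV\,\nabla\eta .
\end{gathered}
\end{equation}
Lemma \ref{lem:avg}, \eqref{moll}, \eqref{trace}, \eqref{poinc} and $\|V-v\|\le C\e\|v\|_1$ give
\begin{equation}\label{Pbound}
\|Pv\|_{\HH}\le C\|v\|_1,\qquad\|Pv-v\|_{\LL}+\|Pv-Jv\|_{\LL}+\|\widetilde{Pv}-v\|\le C\e\|v\|_1 .
\end{equation}

The next lemma is our substitute for $H^2$-regularity.

\begin{lemma}\label{lem:reg}
For $v\in D(\hA)$,
\[
\int_\cB\big((\nabla V)^\sharp\big)^2dx+\|\nabla(V-v)\|^2+\e^2\int_\cI\Big(\big((\nabla^2V)^\sharp\big)^2+(\nabla^3V)^\sharp(\nabla V)^\sharp\Big)dx\le C\e[v]^2 .
\]
\end{lemma}

\begin{proof}
The Neumann condition means that $-\nabla\cdot(\one_\Omega\hD\nabla v)=\one_\Omega\hA v$ in $\R^n$. By the Fourier transform, there is a solution $v'$ of $-\nabla\cdot(\hD\nabla v')=\one_\Omega\hA v$ in $\R^n$ with
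\begin{equation}\label{vprime}
\|\nabla v'\|_{L^2(\R^n)}\le C\|\nabla v\|,\qquad\|\nabla^2v'\|_{L^2(\R^n)}\le C\|\hA v\| .
\end{equation}
The function $v''=v-v'$ solves $\nabla\cdot(\hD\nabla v'')=0$ in $\Omega$ with conormal derivative $-\hD\nabla v'\cdot\nu$. By \eqref{strip} and \eqref{vprime}, the latter has norm at most $C[v]$ in $L^2(\partial\Omega)$. Hence \ref{app:JK} and \eqref{strip} give
\begin{equation}\label{layer}
\int_{\Sigma_r}\big(|v|^2+|\nabla v'|^2+|\nabla v''|^2\big)dx\le Cr[v]^2\qquad(r>0).
\end{equation}
Together with \eqref{moll} and \ref{app:ext}, this bounds the integral over $\cB$, and also the part of $\|\nabla(V-v)\|^2$ that comes from $\Omega\setminus\cI$.

On $\cI$ we treat $v'$ and $v''$ separately. Let $V'=\varphi_\e*v'$ and $V''=\varphi_\e*v''$. Each of the two quantities
\[
\|\nabla(V'-v')\|_{L^2(\cI)},\qquad \e\|(\nabla^2V')^\sharp\|_{L^2(\cI)}
\]
is bounded both by $C\|\nabla v\|$ and by $C\e\|\hA v\|$. Their squares are therefore at most $C\e[v]^2$. Also, by \eqref{moll},
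\[
\e^2\|(\nabla^3V')^\sharp\|_{L^2(\cI)}\|(\nabla V)^\sharp\|_{L^2(\cI)}\le C\e\|\hA v\|\,\|\nabla v\|.
\]

For $v''$, divide $\cI$ into the layers $U_r=\{x\in\Omega:r<\delta\le2r\}$, where $r=4\ell,8\ell,16\ell,\dots$. Interior estimates for equations with constant coefficients and \eqref{layer} give
\[
\int_{\Omega\cap\{r/2<\delta<3r\}}|\nabla^{p+1}v''|^2dx\le Cr^{-2p}\int_{\Sigma_{5r}}|\nabla v''|^2dx\le Cr^{1-2p}[v]^2\qquad(p=1,2).
\]
Moreover, $\|(\nabla V)^\sharp\|_{L^2(U_r)}\le Cr^{1/2}[v]$ by \eqref{moll} and \eqref{layer}. So the integrals over $U_r$ of
\[
|\nabla(V''-v'')|^2,\qquad\e^2\big((\nabla^2V'')^\sharp\big)^2,\qquad\e^2(\nabla^3V'')^\sharp(\nabla V)^\sharp
\]
are each at most $C\e^2r^{-1}[v]^2$. Summing the geometric series completes the proof.
\end{proof}

In the following proposition, \eqref{cons1} is a residual estimate of the usual order. The logarithm is removed by \eqref{cons2}.

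\begin{proposition}\label{prop:cons}
For real $v\in D(\hA)$ and $\phi\in\HH$,
\begin{align}
|a_\e(Pv,\phi)-\ha(v,\tilde\phi)|&\le C\e^{1/2}[v]\,a_\e(\phi,\phi)^{1/2},\label{cons1}\\
|a_\e(Pv,Pv)-\ha(v,v)|&\le C\e[v]^2.\label{cons2}
\end{align}
\end{proposition}

\begin{proof}
Write $\|X\|_\sD^2=\int\sD(x/\e)X\cdot X\,d\mu_\e$ and $\gamma_i=\eta\,\partial_iV$. The field $W$ vanishes for $\delta>8\ell$. Lemmas \ref{lem:avg} and \ref{lem:reg} give
\begin{equation}\label{small}
\|Z\|_\sD^2+\|W\|_\sD^2+\|\one_{\{\delta\le8\ell\}}X\|_\sD^2+\|\nabla v-\eta\nabla V\|^2+\e^2\sum_i\|(\nabla\gamma_i)^\sharp\|^2\le C\e[v]^2 .
\end{equation}

\emph{Proof of \eqref{cons1}.} By \eqref{small} it suffices to estimate
\begin{align*}
I&=\int\gamma_i\,q_i(x/\e)\cdot\nabla\phi\,d\mu_\e-\int\gamma_i\,\hD e_i\cdot\nabla\tilde\phi\,dx\\
&=-\int\phi\,\nabla\gamma_i\cdot q_i(x/\e)\,d\mu_\e+\int\tilde\phi\,\nabla\gamma_i\cdot\hD e_i\,dx .
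\end{align*}
For the second equality we used \eqref{cell} with the periodization of the rescaled function $\gamma_i\phi$. Let $\Phi=\varphi_\e*\tilde\phi$. On the cells meeting $\operatorname{supp}\eta$, the difference $\tilde\phi-\Phi$ has norm at most $C\e\|\nabla\tilde\phi\|$ in $L^2(dx)$, and by \eqref{trace} also in $L^2(\mu_\e)$. By \eqref{small} we may therefore replace $\phi$ and $\tilde\phi$ by $\Phi$, with an error at most $C\e^{1/2}[v]\|\nabla\tilde\phi\|$.

It remains to estimate $\int\Phi\,\nabla\gamma_i\cdot d(\rho_i)_\e$, where $\rho_i=q_i\mu-\hD e_i\,dy$. This is a finite periodic vector measure with zero mean and zero divergence. Let $\mathcal G$ be the fundamental solution of the Laplacian on the torus, so that $\nabla\mathcal G\in L^1(Y)$. The functions
\[
b^i_{kl}=\partial_k\mathcal G*\rho_{i,l}-\partial_l\mathcal G*\rho_{i,k}
\]
are bounded in $L^1(Y)$, are antisymmetric in $k,l$, and satisfy $\partial_kb^i_{kl}=\rho_{i,l}$. Hence, by Lemma \ref{lem:avg}, \eqref{moll} and \eqref{small},
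\[
\Big|\int\Phi\,\nabla\gamma_i\cdot d(\rho_i)_\e\Big|=\e\Big|\int b^i_{kl}(x/\e)\,\partial_k\Phi\,\partial_l\gamma_i\,dx\Big|\le C\e^{1/2}[v]\,\|\nabla\tilde\phi\| .
\]
Since $\|\nabla\tilde\phi\|^2\le Ca_\e(\phi,\phi)$, this proves \eqref{cons1}.

\emph{Proof of \eqref{cons2}.} By \eqref{small},
\[
a_\e(Pv,Pv)=\int\eta^2\partial_iV\,\partial_lV\,d\rho^{il}_\e+2\e\int\eta^2\partial_iV\,\partial_k\partial_lV\,d\rho^{ikl}_\e+O(\e[v]^2),
\]
with the finite periodic measures $\rho^{il}=q_i\cdot(e_l+\nabla w_l)\,\mu$ and $\rho^{ikl}=(q_i\cdot e_k)\,w_l\,\mu$. Their masses are $\hD_{il}$ and certain bounded numbers $c_{ikl}$. We apply Lemma \ref{lem:avg} with $p=2$ to the first integral and with $p=1$ to the second. By the product rule and Young's inequality, both errors are at most
\[
C\int_\cB\big((\nabla V)^\sharp\big)^2dx+C\e^2\int_\cI\Big(\big((\nabla^2V)^\sharp\big)^2+(\nabla^3V)^\sharp(\nabla V)^\sharp\Big)dx .
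\]
Lemma \ref{lem:reg} thus yields
\begin{equation}\label{expansion}
a_\e(Pv,Pv)=\int\eta^2\hD\nabla V\cdot\nabla V\,dx+2\e\,c_{ikl}\int\eta^2\partial_iV\,\partial_k\partial_lV\,dx+O(\e[v]^2).
\end{equation}
Taking absolute values inside the second integral would cost a logarithm. Instead we use the identity
\begin{equation}\label{null}
2\,\partial_iV\,\partial_k\partial_lV=\partial_k(\partial_iV\partial_lV)+\partial_l(\partial_iV\partial_kV)-\partial_i(\partial_kV\partial_lV).
\end{equation}
After integration by parts, the second term in \eqref{expansion} is bounded by
\[
C\e\int|\nabla\eta|\,|\nabla V|^2dx\le C\int_\cB|\nabla V|^2dx\le C\e[v]^2 .
\]
The first term in \eqref{expansion} is $\ha(V,V)+O(\e[v]^2)$. Finally,
\[
\ha(V,V)-\ha(v,v)=2(\hA v,V-v)+\ha(V-v,V-v)=O(\e[v]^2),
\]
by $\|V-v\|\le C\e\|v\|_1$ and Lemma \ref{lem:reg}.
\end{proof}

\subsection{The connected domain $\Oo$}\label{sec:conn}

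Let $R_0(z)=(\hA+mz)^{-1}$, and put
\[
|v|_\lambda=\|v\|_1+\lambda^{1/2}\|v\|,\qquad\langle v\rangle_\lambda=\lambda^{1/2}\|v\|_1+\|\hA v\| .
\]
The spectral theorem gives
\begin{equation}\label{spec}
\lambda^{1/2}|R_0(z)g|_\lambda+\langle R_0(z)g\rangle_\lambda\le C\|g\|,\qquad
|\hA R_0(z)g|_\lambda+\lambda^{1/2}\langle R_0(z)g\rangle_\lambda\le C\|g\|_1 .
\end{equation}
We have $[v]^2\le\lambda^{-1/2}\langle v\rangle_\lambda^2$. Polarization of \eqref{cons2} therefore gives, also for complex $u,v\in D(\hA)$,
\begin{equation}\label{polar}
|a_\e(Pu,Pv)-\ha(u,v)|\le C\e\lambda^{-1/2}\langle u\rangle_\lambda\langle v\rangle_\lambda .
\end{equation}

\begin{lemma}\label{lem:mass}
If $\lambda\le\e^{-2}$, $v\in H^1(\Omega)$ and $\phi\in\HH$, then $\|Pv\|_z\le C|v|_\lambda$ and
\[
|(MPv,\phi)_\LL-m(v,\tilde\phi)|\le C\e\lambda^{-1/2}|v|_\lambda\|\phi\|_z .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Pbound}. By \eqref{Lz} and \ref{app:ext}, $\lambda^{1/2}\|\phi\|_\LL+|\tilde\phi|_\lambda\le C\|\phi\|_z$. By \eqref{Pbound} and \eqref{poinc}, we may replace $(MPv,\phi)_\LL$, within the asserted error, by
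\[
(MJv,J\tilde\phi)_\LL=m(\Pi v,\tilde\phi)+(1-m)\int_{\Le}v\tilde\phi\,dx .
\]
Now use $\|\Pi v-v\|\le C\e\|v\|_1$, and the bound $\|\psi\|^2_{L^2(\Le)}\le C\e\lambda^{-1/2}|\psi|_\lambda^2$ from \eqref{strip} for $\psi=v$ and $\psi=\tilde\phi$.
\end{proof}

\begin{proposition}\label{prop:res}
For all $F\in\LL$ and $g\in H^1(\Omega)$,
\begin{align}
\|R_\e(z)F-JR_0(z)J^*F\|_\LL&\le C\e\lambda^{-1/2}\|F\|_\LL,\label{res1}\\
\|R_\e(z)F-PR_0(z)J^*F\|_\HH&\le C\e^{1/2}\lambda^{-1/4}\|F\|_\LL,\label{res2}\\
\|R_\e(z)MPg-mJR_0(z)g\|_\LL&\le C\e\lambda^{-1}\|g\|_1.\label{res3}
\end{align}
\end{proposition}

\begin{proof}
In Steps 1--4 we assume $\lambda\le\e^{-2}$, that is, $\e\le\e^{1/2}\lambda^{-1/4}$.

\emph{Step 1.} Suppose that $u\in D(\hA)$, $e\in\HH$ and $\theta\geq0$ satisfy
\begin{equation}\label{hyp}
\langle u\rangle_\lambda\le\theta,\qquad|B_z(e,\phi)+a_\e(Pu,\phi)-\ha(u,\tilde\phi)|\le\theta\e\|\phi\|_z\quad\text{for all }\phi\in\HH .
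\end{equation}
Taking $\phi=\bar e$ and applying \eqref{cons1} to real and imaginary parts, we get
\begin{equation}\label{energy}
\|e\|_z\le C\theta\e^{1/2}\lambda^{-1/4}.
\end{equation}

\emph{Step 2.} Let $u=R_0(z)J^*F$ and $e=R_\e(z)F-Pu$. The expression in \eqref{hyp} equals
\[
(F,\phi-J\tilde\phi)_\LL-z\big((MPu,\phi)_\LL-m(u,\tilde\phi)\big).
\]
By \eqref{poinc}, \eqref{spec} and Lemma \ref{lem:mass}, condition \eqref{hyp} holds with $\theta=C\|F\|_\LL$. So \eqref{energy} proves \eqref{res2}, even in the norm $\|\cdot\|_z$.

\emph{Step 3.} We claim that \eqref{hyp} always implies
\begin{equation}\label{dual}
\|e+Pu-Ju\|_\LL\le C\theta\e\lambda^{-1/2}.
\end{equation}
By \eqref{Pbound} it suffices to estimate $\|e\|_\LL$. Let $\|G\|_\LL=1$, $v_\e=R_\e(z)G$ and $v=R_0(z)J^*G$. By symmetry of $B_z$,
\[
(G,e)_\LL=B_z(e,v_\e-Pv)+B_z(e,Pv).
\]
The first term is at most $C\theta\e\lambda^{-1/2}$, by \eqref{energy} and by Step 2 applied to $G$. For the second, \eqref{hyp} gives
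\[
B_z(e,Pv)=\ha(u,v)-a_\e(Pu,Pv)+(\hA u,\widetilde{Pv}-v)+O(\theta\e\|Pv\|_z).
\]
We have $\langle v\rangle_\lambda\le C$ and $|v|_\lambda\le C\lambda^{-1/2}$. So \eqref{polar}, \eqref{Pbound} and Lemma \ref{lem:mass} bound the right-hand side by $C\theta\e\lambda^{-1/2}$. This proves \eqref{dual}. With the choice of Step 2, it is \eqref{res1}.

\emph{Step 4.} Let $u=mR_0(z)g$, $e=R_\e(z)MPg-Pu$ and $r=\hA u=m(g-zu)$. The expression in \eqref{hyp} now equals $m^{-1}(MPr,\phi)_\LL-(r,\tilde\phi)$. By \eqref{spec} and Lemma \ref{lem:mass}, condition \eqref{hyp} holds with $\theta=C\lambda^{-1/2}\|g\|_1$. So \eqref{dual} gives \eqref{res3}.

\emph{Step 5.} Let $\lambda>\e^{-2}$, so that $\sigma\le2\e\lambda^{-1/2}\le2\e^2$. In \eqref{res1} and \eqref{res2}, each of the two terms satisfies the bound separately, by \eqref{Rbound}, \eqref{spec} and \eqref{Pbound}. For \eqref{res3}, the function $U=R_\e(z)MPg-z^{-1}Pg$ solves $B_z(U,\phi)=-z^{-1}a_\e(Pg,\phi)$. Hence $\|U\|_z\le C\lambda^{-1}\|g\|_1$, and $\|U\|_\LL\le C\e\lambda^{-1}\|g\|_1$ by \eqref{Lz}. Also,
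\[
\|mR_0(z)g-z^{-1}g\|=\lambda^{-1}\|\hA R_0(z)g\|\le C\lambda^{-3/2}\|g\|_1\le C\e\lambda^{-1}\|g\|_1 .
\]
Together with \eqref{Pbound} this gives \eqref{res3}.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $\Omega$ be a bounded Lipschitz domain, and let $D$ be a periodic, bounded, measurable, symmetric and uniformly positive definite matrix field. Let $A_\e$ be the Neumann realization of $-\nabla\cdot(D(x/\e)\nabla)$ in $L^2(\Omega)$, and let $\hA$ be the homogenized operator. Then
\[
\|(A_\e+z)^{-1}-(\hA+z)^{-1}\|_{L^2(\Omega)\to L^2(\Omega)}\le C\e|z|^{-1/2}\qquad(|z|\geq1,\ |\arg z|\le3\pi/4).
\]
\end{corollary}

\begin{proof}
The arguments for $j=1$ remain valid for $Y_2=\emptyset$, in which case $m=1$ and $J=J^*=\Pi$. By \eqref{poinc}, \eqref{spec} and duality, both $(I-\Pi)R_0(z)$ and $R_0(z)(I-\Pi)$ have norm at most $C\e\lambda^{-1/2}$. Now use \eqref{res1}.
\end{proof}

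\subsection{The disconnected domain $\Omega_\e^2$}

In the inclusions no corrector is needed. We put $P_1=P$, $P_2=J_2$, and
\[
S^1_0(t)=m_1^{-1}e^{-t\hA/m_1},\qquad S_0^2(t)=m_2^{-1}I .
\]
The following theorem then covers both components.

\begin{theorem}\label{thm:lin}
For $j=1,2$, $0<t\le T$, $F\in\Lj$ and $g\in H^1(\Omega)$,
\begin{align}
\|S^j_\e(t)F-J_jS^j_0(t)J_j^*F\|_{\Lj}&\le C\e\,t^{-1/2}\|F\|_{\Lj},\label{sg1}\\
\|S^j_\e(t)F-P_jS^j_0(t)J_j^*F\|_{\Hj}&\le C\e^{1/2}t^{-3/4}\|F\|_{\Lj},\label{sg2}\\
\|S^j_\e(t)M_jP_jg-m_jJ_jS^j_0(t)g\|_{\Lj}&\le C\e\|g\|_1.\label{sg3}
\end{align}
\end{theorem}

\begin{proof}
For $j=1$, insert Proposition \ref{prop:res} into \eqref{contour}. For $j=2$, it suffices in the same way to prove \eqref{res1}--\eqref{res3} with $R_0(z)=(m_2z)^{-1}$.

Testing with the indicator function of an inclusion shows that
\[
u'=R^2_\e(z)F-(m_2z)^{-1}J_2J_2^*F
\]
has mean zero with respect to $M_2\mu^2_\e$ on each closed inclusion. Hence $B_z(u',\bar u')=(F,\bar u')_{\LL_{2,\e}}$. The Poincar\'e inequality, which is uniform in $\alpha_2\in[0,1]$, and \eqref{Lz} give
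\[
\|u'\|^2_{\LL_{2,\e}}\le C\min(\e^2,\sigma)\|u'\|_z^2\le C\e\lambda^{-1/2}\|u'\|^2_z .
\]
Thus $\|u'\|_z\le C\e^{1/2}\lambda^{-1/4}\|F\|_{\LL_{2,\e}}$ and $\|u'\|_{\LL_{2,\e}}\le C\e\lambda^{-1/2}\|F\|_{\LL_{2,\e}}$. Finally, $R_\e^2(z)M_2J_2g=z^{-1}J_2g$, so the left-hand side of \eqref{res3} vanishes.
\end{proof}

\section{The macroscopic model and the error estimates}\label{sec:macro}

Define
\[
\bar F^j(t,z_1,z_2)=\int_{Y_j}f^j(t,y,z_j)\,dy+\int_\Gamma h^j(t,y,z_1,z_2)\,d\sigma_y .
\]
For $g_0^1,g_0^2\in L^2(\Omega)$, the macroscopic model is
\begin{equation}\label{macro}
\begin{aligned}
m_1\partial_tu_0^1-\nabla\cdot(\hD\nabla u_0^1)&=\bar F^1(t,u^1_0,u^2_0)&&\text{in }(0,T)\times\Omega,\\
m_2\partial_tu_0^2&=\bar F^2(t,u^1_0,u^2_0)&&\text{in }(0,T)\times\Omega,\\
\hD\nabla u_0^1\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,\\
u^j_0(0)&=g^j_0&&\text{in }\Omega .
\end{aligned}
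\end{equation}
By Banach's fixed point theorem it has a unique weak solution $u_0\in C([0,T];L^2(\Omega))^2$, and
\begin{equation}\label{duh0}
u_0^j(t)=m_jS_0^j(t)g_0^j+\int_0^tS^j_0(t-s)\bar F^j(s,u_0(s))\,ds .
\end{equation}
We introduce the averaged microscopic data $\bar g^j_\e=m_j^{-1}J_j^*M_jg^j_\e\in L^2(\Omega)$ and the mismatch
\[
d_\e=\|\bar g^1_\e-g^1_0\|_{H^1(\Omega)'}+\|\bar g_\e^2-g_0^2\|_{L^2(\Oh)}+\e^{1/2}\|g_0^2\|_{L^2(\Le)} .
\]
The macroscopic data may depend on $\e$. For the choice $g^j_0=\bar g^j_\e$ we have $d_\e=0$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). Let $u_\e$ and $u_0$ solve \eqref{micro} and \eqref{macro}, and let $N\geq1$ satisfy $\|g^j_\e\|_{M_j}\le N$ and $\|g_0^j\|\le N$ for $j=1,2$.
\begin{enumerate}[label=(\roman*)]
\item For $j=1,2$ and $0<t\le T$,
\begin{align}
\|u^j_\e(t)-u_0^j(t)\|_{L^2(\Oj)}+\|u^j_\e(t)-J_ju^j_0(t)\|_{\Lj}&\le C(N\e+d_\e)\,t^{-1/2},\label{main1}\\
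\|u^j_\e(t)-P_ju^j_0(t)\|_{\Hj}&\le C\big(N\e^{1/2}t^{-3/4}+d_\e t^{-1}\big).\label{main2}
\end{align}
\item If in addition $\|g_0^j\|_1\le N$ and $\|g^j_\e-g_0^j\|_{M_j}\le N\e$ for $j=1,2$, then $d_\e\le CN\e$ and
\[
\sup_{0\le t\le T}\Big(\|u^j_\e(t)-u_0^j(t)\|_{L^2(\Oj)}+\|u^j_\e(t)-J_ju^j_0(t)\|_{M_j}\Big)\le CN\e .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\tau=N\e+d_\e$.

\emph{Step 1: the macroscopic solution.} By the spectral theorem, $S_0^1(t)$ has norm at most $Ct^{-1/2}$ from $L^2$ to $H^1$ and from $(H^1)'$ to $L^2$, and at most $Ct^{-1}$ from $(H^1)'$ to $H^1$. By \eqref{strip}, $\one_{\Le}S_0^1(t)$ has norm at most $C\e^{1/2}t^{-1/4}$ in $L^2$. Self-adjointness and the semigroup property then give
\begin{equation}\label{Slayer}
\|S_0^1(t)\one_{\Le}G\|+t^{1/2}\|S_0^1(t)\one_{\Le}G\|_1\le C\e^{1/2}t^{-1/4}\|G\|_{L^2(\Le)}.
\end{equation}
From \eqref{duh0} we obtain $\|u_0^j(t)\|\le CN$ and $\|u_0^1(t)\|_1\le CNt^{-1/2}$. By \eqref{poinc} and \eqref{strip},
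\begin{equation}\label{u1}
\|(I-\Pi)u_0^1(t)\|\le CN\e\,t^{-1/2},\qquad\|u_0^1(t)\|_{L^2(\Le)}\le CN\e^{1/2}t^{-1/4}.
\end{equation}
The operator $\Pi$ is an orthogonal projection which fixes $\bar g_\e^2$ and $\bar F^2(t,\Pi u_0)$. Hence
\[
\|(I-\Pi)g_0^2\|\le d_\e,\qquad\|(I-\Pi)\bar F^2(t,u_0)\|\le C\sum_j\|(I-\Pi)u_0^j\| .
\]
Gronwall's inequality for the second equation of \eqref{macro}, applied once to $(I-\Pi)u_0^2$ and once on $\Le$, gives
\begin{equation}\label{u2}
\|(I-\Pi)u_0^2(t)\|+\e^{1/2}\|u_0^2(t)\|_{L^2(\Le)}\le C\tau .
\end{equation}

\emph{Step 2: the reaction terms.} Let
\[
E(t)=\sum_j\|u_\e^j(t)-J_ju^j_0(t)\|_{\Lj},\qquad Q^j(t)=J_j^*F^j_\e(t,u_\e(t))-\bar F^j(t,u_0(t)).
\]
The functions $J_ju_0^j$ are constant on each full cell. Therefore
\[
J_j^*F_\e^j(t,J_1u_0^1,J_2u_0^2)=\bar F^j(t,\Pi u_0^1,\Pi u_0^2)\qquad\text{on }\Oh .
\]
On $\Le$ we use only the linear growth of $f^1$ and $\bar F^1$, and $|\Le|\le C\e$. With \eqref{u1} and \eqref{u2} we obtain
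\begin{equation}\label{Q}
\|Q^j(t)\|_{L^2(\Oh)}\le C\big(E(t)+\tau t^{-1/2}\big),\qquad
\e^{1/2}\|Q^1(t)\|_{L^2(\Le)}\le C\big(E(t)+\tau t^{-1/4}\big).
\end{equation}
The values of $Q^2$ on $\Le$ are irrelevant, since $J_2$ does not see them.

\emph{Step 3: proof of (i).} Let $\Delta_j(t)=S_\e^j(t)-J_jS^j_0(t)J_j^*$. By \eqref{duh} and \eqref{duh0},
\begin{equation}\label{diff}
\begin{aligned}
u_\e^j(t)-J_ju_0^j(t)={}&\Delta_j(t)M_jg^j_\e+m_jJ_jS^j_0(t)(\bar g^j_\e-g^j_0)\\
&+\int_0^t\Delta_j(t-s)F_\e^j(s,u_\e(s))\,ds+\int_0^tJ_jS^j_0(t-s)Q^j(s)\,ds .
\end{aligned}
\end{equation}
The first line has norm at most $C\tau t^{-1/2}$, by \eqref{sg1} and Step 1. By \eqref{sg1} and \eqref{apriori}, the first integral is bounded by
\[
CN\e\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=C\pi N\e .
\]
By \eqref{Slayer} and \eqref{Q}, the second integral is at most $C\tau+C\int_0^t(t-s)^{-1/4}E(s)\,ds$. So \ref{app:gron} gives $E(t)\le C\tau t^{-1/2}$. With \eqref{u1} and \eqref{u2}, this proves \eqref{main1}.

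The identity \eqref{diff} remains true if $J_j$ is replaced by $P_j$, with $J_j^*$ unchanged. We estimate it in $\Hj$, using $\|P_1v\|_{\HH_{1,\e}}\le C\|v\|_1$ and $\|P_2v\|_{\HH_{2,\e}}\le C\|v\|_{L^2(\Oh)}$. By \eqref{sg2}, \eqref{apriori}, \eqref{Slayer}, \eqref{Q} and the bound for $E$, its four terms are at most
\[
CN\e^{1/2}t^{-3/4},\qquad Cd_\e t^{-1},\qquad CN\e^{1/2}t^{-1/4},\qquad C\tau t^{-1/4},
\]
respectively. This proves \eqref{main2}.

\emph{Step 4: proof of (ii).} By \eqref{poinc} and \eqref{Pbound}, $g_\e^j$ differs from $J_jg_0^j$ and from $P_jg_0^j$ by at most $CN\e$ in $\|\cdot\|_{M_j}$. It follows that $\bar g^j_\e-g_0^j=O(N\e)$ in $L^2(\Oh)$, and that $\bar g^1_\e-m_1^{-1}g_0^1=O(N\e)$ in $L^2(\Le)$. By \eqref{strip},
\[
\|\one_{\Le}g_0^1\|_{H^1(\Omega)'}+\e^{1/2}\|g_0^2\|_{L^2(\Le)}\le CN\e .
\]
Hence $d_\e\le CN\e$. By (i), the two integrals in \eqref{diff} are $O(N\e)$ in $\Lj$, uniformly in $t$. The first line of \eqref{diff} equals
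\[
S_\e^j(t)M_j(g^j_\e-P_jg_0^j)+\big(S^j_\e(t)M_jP_jg_0^j-m_jJ_jS_0^j(t)g_0^j\big).
\]
This is $O(N\e)$ in $\|\cdot\|_{M_j}$, by Proposition \ref{prop:exist} and \eqref{sg3}. Finally, \eqref{duh0} now gives $\|u_0^1(t)\|_1\le CN$. Together with \eqref{u2}, this shows $\|(I-\Pi)u_0^j(t)\|\le CN\e$.
\end{proof}

\begin{remark}
Under the assumptions of \cite{Gahn}, the sequences $\bar g^j_\e$ converge weakly in $L^2(\Omega)$ to the macroscopic initial data given there, and $\bar g^2_\e$ converges strongly. Thus $d_\e\to0$. Theorem \ref{thm:main} then gives strong $L^2$-convergence of both components and their traces at every positive time, and strong convergence of the corrected gradients.
\end{remark}

From now on $\alpha_j$ and $\kappa_j$ are fixed. We first show that the $L^2$-estimates are optimal.

\begin{proposition}\label{prop:sharp}
Let $g_0^1,g_0^2$ and $N$ be independent of $\e$, and let $d_\e\to0$. Then, for $0<t\le T$,
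\begin{equation}\label{lower}
\liminf_{\e\to0}\e^{-1}\|u^1_\e(t)-u_0^1(t)\|_{L^2(\Oo)}\geq\|w_i\,\partial_iu_0^1(t)\|_{L^2(\Omega\times Y_1)} .
\end{equation}
In particular, in Theorem \ref{thm:main} the factor $\e$ cannot be replaced by $o(\e)$. In \eqref{main1}, the factor $t^{-1/2}$ multiplying $N\e$ cannot be replaced by $o(t^{-1/2})$ as $t\to0$.
\end{proposition}

\begin{proof}
Define a seminorm by
\[
\operatorname{osc}(\psi)^2=\sum_{k\in K_\e}\min_{c\in\R}\int_{\e(k+Y_1)}|\psi-c|^2dx .
\]
It is bounded by $\|\psi\|_{L^2(\Oo)}$ and by $C\e\|\nabla\psi\|_{L^2(\Oo)}$. With $v=u_0^1(t)$, \eqref{main2} gives $\operatorname{osc}(u_\e^1(t)-Pv)=o(\e)$. So \eqref{lower} follows from
\[
\e^{-1}\operatorname{osc}(Pv-v)\to\|w_i\,\partial_iv\|_{L^2(\Omega\times Y_1)}\qquad\text{for all }v\in H^1(\Omega).
\]
For $v\in C^\infty(\overline\Omega)$ this holds because $Pv-v=\e w_i(x/\e)\partial_iv+o(\e)$ in $L^2(\Oo)$ and the $w_i$ have mean zero. It extends to $H^1(\Omega)$ by density and \eqref{Pbound}.

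Now take $D^1=I$, $D_\Gamma^1=P_\Gamma$ and $\kappa_1=1$, and let $Y_2$ be a ball of radius $r<1/2$. If $\xi_iw_i=0$, then \eqref{cell} becomes
\[
\Big(\frac{n-1}r-1\Big)\int_\Gamma(\xi\cdot\nu)\,\psi\,d\sigma=0\qquad\text{for all }\psi,
\]
so $\xi=0$. The right-hand side of \eqref{lower} is therefore at least $c\|\nabla u_0^1(t)\|$.

Let $f^j=h^j=0$ and $g_0^2=g_\e^2=0$. Let $g^1_0$ be a normalized eigenfunction of $\hA$ with eigenvalue $\hat\lambda>0$. The choice $g^1_\e=g^1_0$ shows that the order $\e$ in (ii) is optimal. For (i), take $g_\e^1=J_1g_0^1$ on the full cells and $g_\e^1=m_1g_0^1$ on $\Le$. Then $\bar g^1_\e=\Pi g_0^1$ and $N\le C$. Since
\[
(\Pi g_0^1-g_0^1,\psi)=(\Pi g_0^1-g_0^1,\psi-\Pi\psi),
\]
we have $d_\e\le C\e^2\|g_0^1\|_1=o(\e)$. At time $t=m_1/\hat\lambda$ we have $\|\nabla u_0^1(t)\|\geq ct^{-1/2}$, and $\hat\lambda$ can be taken arbitrarily large.
\end{proof}

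Finally, we drop every convergence assumption on the initial data. Let $\e\to0$ with $\|g^j_\e\|_{M_j}\le N$. Along a subsequence, $\bar g_\e^j\rightharpoonup g_0^j$ in $L^2(\Omega)$, and $\bar g^2_\e$ generates a Young measure $(\pi_x)_{x\in\Omega}$, see \ref{app:young}. We look for $v(t,x)$ and $U(t,x,\xi)$, $\xi\in\R$, with
\begin{equation}\label{kinetic}
\begin{aligned}
m_1\partial_tv+\hA v&=\int_\R\bar F^1\big(t,v,U(t,x,\xi)\big)\,d\pi_x(\xi),&\qquad v(0)&=g_0^1,\\
m_2\partial_tU&=\bar F^2(t,v,U),&U(0,x,\xi)&=\xi .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:young}
Problem \eqref{kinetic} has a unique solution with $v\in C([0,T];L^2(\Omega))$. Along the subsequence, for every $0<t\le T$,
\[
\|u^1_\e(t)-J_1v(t)\|_{\LL_{1,\e}}+\big\|u_\e^2(t)-J_2U\big(t,\cdot,\bar g_\e^2(\cdot)\big)\big\|_{\LL_{2,\e}}\to0 .
\]
The limit $v$ agrees with the solution $u_0^1$ of \eqref{macro} for all reaction rates satisfying (A3) if and only if $\bar g^2_\e\to g_0^2$ in measure.
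\end{theorem}

\begin{proof}
For given $v$, the equation for $U$ has a unique solution for almost every $x$ and all $\xi$. This solution is Lipschitz in $\xi$ and satisfies $|U|\le C(1+|\xi|+\int_0^t|v|\,ds)$. Replacing $v$ by $v'$ changes it by at most $C\int_0^t|v-v'|\,ds$. Banach's fixed point theorem for $v$ gives existence and uniqueness.

Let $\bar u_\e$ solve \eqref{macro} with the data $\bar g_\e^j$, and put $U_\e(t,x)=U(t,x,\bar g_\e^2(x))$. By Theorem \ref{thm:main} with $d_\e=0$, it suffices to show that $\bar u_\e^1(t)-v(t)$ and $\bar u^2_\e(t)-U_\e(t)$ tend to zero in $L^2(\Omega)$. We have
\[
\|\bar u_\e^2(t)-U_\e(t)\|\le C\int_0^t\|\bar u^1_\e-v\|\,ds,\qquad
\|\bar u^1_\e(t)-v(t)\|\le\|r_\e(t)\|+C\int_0^t\|\bar u_\e^1-v\|\,ds,
\]
where
\[
r_\e(t)=m_1S_0^1(t)(\bar g_\e^1-g_0^1)+\int_0^tS_0^1(t-s)\Big(\bar F^1(s,v,U_\e)-\int_\R\bar F^1(s,v,U)\,d\pi_x\Big)ds .
\]
By \ref{app:young}, the bracket tends to zero weakly in $L^2(\Omega)$ for almost every $s$, and it is uniformly bounded. The operator $S_0^1(t)$ is compact for $t>0$. Hence $\|r_\e(t)\|\to0$ boundedly for $t>0$. Gronwall's inequality and dominated convergence prove the first assertion.

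Convergence in measure is equivalent to $\pi_x=\delta_{g_0^2(x)}$ almost everywhere, and in that case \eqref{kinetic} reduces to \eqref{macro}. Conversely, take $f^j=h^2=0$ and $h^1=\chi(z_2)$ with $\chi\in C_c^1(\R)$. Then $U=\xi$ and $u_0^2=g_0^2$. So $v=u_0^1$ implies $\int\chi\,d\pi_x=\chi(g_0^2(x))$ almost everywhere. Letting $\chi$ run through a countable dense family, we find $\pi_x=\delta_{g_0^2(x)}$ almost everywhere.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that the $L^2$ homogenization error for the two-phase Wentzell problem is exactly of first order in general, under hypotheses on the geometry, coefficients and reaction rates that are weaker than those of \cite{Gahn}. The constants are uniform in $\alpha_j,\kappa_j\in[0,1]$. The stationary interface condition and the case without surface diffusion are therefore included. The proofs apply unchanged to finitely many species coupled through Lipschitz reactions, because Section \ref{sec:linear} concerns one species at a time.

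The symmetry and the scalar structure of the diffusion enter through \eqref{null} and the polarization \eqref{polar}. Our argument does not cover cross-diffusion, so Corollary \ref{cor:classical} leaves the question of the logarithm open for general elliptic systems. The exponent $1/2$ in \eqref{main2} is the usual boundary layer order, and we make no optimality claim for it.

\appendix
\section{Results from the literature}\label{sec:app}

\begin{enumerate}[label=(B\arabic*)]
\item\label{app:ext} \emph{Extensions.} There is a linear extension $\phi\mapsto\tilde\phi$ from $H^1(\Oo)$ to $H^1(\Omega)$, constructed cell by cell, with
\[
\|\tilde\phi\|\le C\|\phi\|_{L^2(\Oo)},\qquad\|\nabla\tilde\phi\|\le C\|\nabla\phi\|_{L^2(\Oo)},
\]
see \cite{CSP}. The usual extension $\mathcal E:H^1(\Omega)\to H^1(\R^n)$, obtained by a partition of unity and reflection across the local graphs, satisfies $\|\mathcal Ev\|_{H^1(\{\delta<r\})}\le C\|v\|_{H^1(\Sigma_{Cr})}$ for all $r>0$.

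\item\label{app:JK} \emph{The $L^2$ Neumann problem} (\cite{JK,Ver}; see \cite{MT} for general topology). Let $\hD$ be a constant, symmetric, positive definite matrix. Let $v\in H^1(\Omega)$ solve $\nabla\cdot(\hD\nabla v)=0$ in the bounded Lipschitz domain $\Omega$, with $\hD\nabla v\cdot\nu=\gamma\in L^2(\partial\Omega)$. Then the nontangential maximal function of $\nabla v$ has norm at most $C\|\gamma\|_{L^2(\partial\Omega)}$ in $L^2(\partial\Omega)$. In particular,
\[
\int_{\Sigma_r}|\nabla v|^2dx\le Cr\|\gamma\|^2_{L^2(\partial\Omega)}\qquad(r>0).
\]
A linear change of variables reduces this to the Laplacian, and $C$ depends only on $\Omega$ and the ellipticity bounds.

\item\label{app:gron} \emph{Gronwall's inequality} \cite[Lemma 7.1.1]{Hen}. Let $E,\beta\in L^1(0,T)$ be nonnegative with $E(t)\le\beta(t)+K\int_0^t(t-s)^{-1/2}E(s)\,ds$. Then
\[
E(t)\le\beta(t)+C(K,T)\int_0^t(t-s)^{-1/2}\beta(s)\,ds .
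\]

\item\label{app:young} \emph{Young measures} \cite{Ball}. A bounded sequence in $L^2(\Omega)$ has a subsequence $g_\e$ and a measurable family of probability measures $\pi_x$, with $\int_\Omega\int_\R\xi^2\,d\pi_x\,dx<\infty$, such that
\[
G(\cdot,g_\e)\rightharpoonup\int_\R G(\cdot,\xi)\,d\pi_x(\xi)\quad\text{in }L^2(\Omega)
\]
for every Carath\'eodory function $G$ with $|G(x,\xi)|\le G_0(x)+C|\xi|$, $G_0\in L^2(\Omega)$. The subsequence converges in measure to $g$ if and only if $\pi_x=\delta_{g(x)}$ almost everywhere.
\end{enumerate}

\end{document}
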